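\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Random walk isomorphism theorems on real and complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauerschmidt, Helmuth and Swan extended the BFS--Dynkin, Ray--Knight and Eisenbaum isomorphism theorems from the Gaussian free field to spins in hyperbolic space and in a hemisphere. They asked whether the whole sphere can be treated, and whether there are further geometries. We prove all three theorems for the whole sphere, for complex projective space and for complex hyperbolic space. A supersymmetric version identifies directed edge-reinforced random walk with a complex hyperbolic sigma model.

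We then show that the list is complete. If a Ward identity of a spin system on a complete Riemannian manifold is expressed by the generator of a walk with local jump rates, then the manifold is locally a real or complex space form. We also determine the possible interactions on each of these spaces.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An isomorphism theorem describes what happens to a random field when the local time of a random walk is added to it. The three classical examples are due to Brydges--Fr\"ohlich--Spencer and Dynkin \cite{BFS,Dyn}, to Eisenbaum \cite{Eis}, and, in the case of the generalised Ray--Knight theorem, to Eisenbaum, Kaspi, Marcus, Rosen and Shi \cite{EKMRS}. They concern simple random walk and the Gaussian free field.

Bauerschmidt, Helmuth and Swan \cite{BHS} derived all three from one Ward identity. This let them replace $\R^n$ by hyperbolic space $\HH^n$, where the walk is the vertex-reinforced jump process (VRJP), and by the hemisphere $\bS^n_+$, where it is the vertex-diminished jump process (VDJP). They left two questions open. The first is whether their identity has a probabilistic meaning on the whole sphere, where the VDJP would have negative jump rates \cite[Remark 4.3]{BHS}. The second, which goes back to Kozma \cite{Koz}, is whether any other spaces have isomorphism theorems \cite[Section 1.5]{BHS}.

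This article answers both questions. It contains the following results.
\begin{itemize}
\item The three isomorphism theorems for the whole sphere $\bS^n$, including the usual $O(n+1)$ model, and for complex projective space $\CP^n$. The walks are random trails, which use up the edges that they cross.
\item The three theorems for complex hyperbolic space $\CH^n$. The walk is a non-reversible walk in a random environment.
\item Supersymmetric BFS--Dynkin and Ray--Knight theorems for these spaces. They express the local times of directed edge-reinforced random walk through a sigma model.
\item A classification of the spaces, and of the interactions, for which such theorems follow from a local Ward identity.
\end{itemize}

\subsection{The five geometries}

We consider spins $u_i$ in a Riemannian manifold $M$, with Gibbs weight $\prod_{\{i,j\}}W(u_i,u_j)$. The interaction $W$ is a function of the distance $d=d(u_i,u_j)$. The spaces and interactions that occur are as follows.
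\begin{equation}\label{e:table}
\begin{array}{l|l|l}
M&\text{basic interactions}&\text{walk}\\ \hline
\R^n&e^{-\beta d^2/2}&\text{simple random walk}\\
\HH^n&e^{-\beta\cosh d}&\text{VRJP}\\
\bS^n&\cos^p d&\text{undirected trail}\\
\CP^n&\cos^{2p}d&\text{directed trail}\\
\CH^n&K_0(\beta\cosh d)\text{ and }1&\text{walk in a random environment}
\end{array}
\end{equation}
Here $p=0,1,2,\dots$ and $K_0(y)=\int_0^\infty e^{-y\cosh A}\,dA$. A \emph{mixture} is an integral of the functions in one row against a positive measure. Examples are $e^{\beta\cos d}$ on $\bS^n$, $e^{\beta\cos^2d}$ on $\CP^n$ and $\cosh^{-2\alpha}d$ on $\CH^n$. The first two rows are treated in \cite{BHS}.

The Ward identities of \cite{BHS} all have the form
\begin{equation}\label{e:ward}
\sum_j\big[(T_j\rho)\,f(j,\cdot)\big]=-\sum_j\big[\rho\,\chi_j\,\cL f(j,\cdot)\big],\qquad \chi=T\ell .
\end{equation}
In this formula $[\,\cdot\,]$ is the spin expectation, $T$ is a vector field on $M$, the function $\ell$ converts a spin into a local time, and $\cL$ generates the walk together with its local times. We call such data an \emph{isomorphism structure}. We allow $T$ to be complex, and we allow the walk to keep an arbitrary variable on each edge. The precise conditions are in Definition~\ref{d:structure}.

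\begin{theorem}\label{t:main}
\begin{enumerate}
\item[(i)] The BFS--Dynkin, Ray--Knight and Eisenbaum theorems hold on every finite graph for $\bS^n$, $\CP^n$ and $\CH^n$, for all $n\ge1$ and all smooth mixtures in \eqref{e:table}.
\item[(ii)] A complete simply connected Riemannian manifold carries an isomorphism structure if and only if it is, up to scale, one of the spaces in \eqref{e:table}.
\end{enumerate}
\end{theorem}

Part (i) consists of Theorems~\ref{t:dynkin}--\ref{t:eis}, and part (ii) follows from Theorem~\ref{t:spaces}. In particular there is no isomorphism structure on the quaternionic spaces of real dimension at least eight, on the Cayley planes, or on irreducible symmetric spaces of higher rank. Theorem~\ref{t:interactions} shows that, for $n\geq 2$ and under a positivity condition, the list of interactions is also complete.

\subsection{Supersymmetry and directed reinforcement}

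Directed edge-reinforced random walk leaves $i$ along $(i,j)$ with probability proportional to $\alpha_{ij}$ plus the number of earlier steps from $i$ to $j$. It is the averaged jump chain of a Markov process with independent $\mathrm{Gamma}(\alpha_{ij})$ rates, that is, of a random walk in a Dirichlet environment \cite{STo}. Let $L_{\tau(\gamma)}$ be the local times of this process, started at $a$ and stopped when it has spent time $\gamma$ at $a$. For symmetric $\alpha$, Theorem~\ref{t:susy} gives
\begin{equation}\label{e:dirichlet}
\E_a\, g(L_{\tau(\gamma)})=\int g\big((\sinh^2d(o,u_i))_i\big)\prod_{\{i,j\}}\cosh^{-2\alpha_{ij}}d(u_i,u_j)\prod_{i\ne a}du_i .
\end{equation}
The spins lie in the superspace $\CH^{1|1}$ with origin $o$, and $u_a$ is fixed with $\sinh^2d(o,u_a)=\gamma$. This is a directed counterpart of the connection between reinforcement and the $\HH^{2|2}$ model found by Sabot and Tarr\`es \cite{ST15}. Non-symmetric $\alpha$ are covered too, with a complex weight.

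\subsection{Proof ideas}

We write the interaction as an integral $W=\int W_m\,\nu(dm)$ over an edge variable $m$, chosen so that $T$ acts on $W_m$ as a jump of the walk acts on $m$. The kernels $W_m$ are signed or complex. However, the walk sees only the local times and $m$, and their joint distribution is positive. The passage from \eqref{e:ward} to the isomorphism theorems follows the strategy of \cite{BHS}.

For the converse we apply \eqref{e:ward} to a single edge and expand to third order at a critical point of $\ell$. This gives an algebraic constraint on the curvature tensor, which can be solved.

\subsection{Structure of this article}

Section~\ref{s:iso} introduces the models and proves the isomorphism theorems. Section~\ref{s:susy} treats supersymmetry. The classification is in Section~\ref{s:class}. Section~\ref{s:app} explains the negative rates of the VDJP and derives a limit formula for local times.

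\subsection{Related literature and future directions}

\paragraph{Related literature.}
The hyperbolic BFS--Dynkin theorem first appeared in \cite{BHS19}. Since \cite{BHS}, Chang, Liu and Zeng \cite{CLZ} have related the $\HH^{2|2}$ theorems to the Gaussian ones and added a loop soup version. Garban and de Montgolfier \cite{GM} have extended the hemispherical identity to anisotropic interactions. Neither work changes the target space.

Several of our ingredients are known. Sabot and Tarr\`es \cite{ST16} inverted the Gaussian Ray--Knight theorem by a VDJP weighted with Ising correlations. Lupu, Sabot and Tarr\`es \cite{LST} described the inversion through a walk that erases Poisson points and random currents. The undirected trail is a process of this kind, and these two papers are the closest to our treatment of the sphere. Representations of $O(n)$ and $\CP^n$ models by paths and loops appear in \cite{BFS,LT,NCSOS,Wol}. Randomising the edge weights is the device by which \cite{ST15} passes from vertex to edge reinforcement. For fixed $m$, our kernel on $\CH^n$ is formally the non-symmetric Gaussian weight of \cite{LJ} in Dyson--Maleev variables, for which see \cite{IS}. The curvature tensors in Lemma~\ref{l:kahler} were studied by Tricerri and Vanhecke \cite{TV}.

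\paragraph{Future directions.}
The classification concerns identities of the form \eqref{e:ward}, with one local time at each vertex. It does not exclude processes with matrix-valued local times, with internal states, or with non-local rates. Nor does it concern dynamics that keep track of the entire spin configuration, such as event-chain Monte Carlo \cite{MMK}. It remains open whether an enlargement of this kind gives a comparable theory in higher rank.

\subsection{Notation and conventions}

We fix a finite connected simple graph with vertex set $\Lambda$. A subscript $i$ on a function or vector field on $M$ means that it is evaluated at, or acts on, the spin $u_i$. We also write $\ell$ for the vector $(\ell_i)_{i\in\Lambda}$. A function of $\ell\in[0,\infty)^\Lambda$ and other variables has \emph{bounded support} if it vanishes whenever $\max_i\ell_i>R$, for some fixed $R$. All functions are measurable.

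\section{Isomorphism theorems for spherical and complex geometries}\label{s:iso}

\subsection{Trails and random environments}

An edge configuration $m=(m_{ij})$ assigns a non-negative number to both orientations of each edge. We write $|m|$ for the sum of its entries. From $i$, the walk jumps to a neighbour $j$ at rate $m_{ij}$, and the jump replaces $m$ by a configuration $m^{ij}$. We use three rules.
\begin{itemize}
\item \emph{Undirected trail}, for $\bS^n$. The $m_{ij}=m_{ji}$ are integers, and the jump lowers both by one.
\item \emph{Directed trail}, for $\CP^n$. The $m_{ij}$ are integers, and the jump lowers only $m_{ij}$ by one.
\item \emph{Fixed environment}, for $\CH^n$. The $m_{ij}$ are real, and $m^{ij}=m$.
\end{itemize}
Let $X_t$ be the position, $m_t$ the edge configuration, and $L^i_t=\ell_i+\int_0^t1_{X_s=i}\,ds$. The process $(X_t,L_t,m_t)$ is Markov, with generator
\begin{equation}\label{e:gen}
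\cL f(i,\ell,m)=\frac{\partial f}{\partial\ell_i}(i,\ell,m)+\sum_jm_{ij}\big(f(j,\ell,m^{ij})-f(i,\ell,m)\big).
\end{equation}
Its expectation is denoted by $\E_{i,\ell,m}$. The total jump rate never exceeds $|m_0|$, and the law of $(X_t,m_t)$ does not depend on $\ell$.

\subsection{The spaces and their symmetries}\label{s:spaces}

\paragraph{The sphere.}
Write $u=(z,\tilde u)\in\bS^n\subset\R\times\R^n$, and let $o=(1,0)$ and $M^\circ=\{z\ne0\}$. With $q_{ij}=\tilde u_i\cdot\tilde u_j$ we have $\cos d(u_i,u_j)=z_iz_j+q_{ij}$. The rotations
\[
T^\alpha=z\frac{\partial}{\partial u^\alpha}-u^\alpha\frac{\partial}{\partial z},\qquad 1\le\alpha\le n,
\]
preserve the volume $du$.

\paragraph{The complex spaces.}
Let $\epsilon=1$ for $\CH^n$ and $\epsilon=-1$ for $\CP^n$. Let $M^\circ=\{w\in\C^n:\epsilon|w|^2<1\}$ and $o=0$. This is the ball model of $\CH^n$, or an affine chart of $\CP^n$. Put
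\[
Y=\frac1{1-\epsilon|w|^2},\qquad q_{ij}=\bar w_i\cdot w_j,\qquad s_{ij}=Y_i(1-\epsilon q_{ij}).
\]
The volume is $du=Y^{n+1}dw$. The product $s_{ij}s_{ji}$ equals $\cosh^2d(u_i,u_j)$ on $\CH^n$ and $\cos^2d(u_i,u_j)$ on $\CP^n$. We use the complex vector fields
\[
T^\alpha=\frac{\partial}{\partial w^\alpha}-\epsilon\,\bar w^\alpha\sum_{k=1}^n\bar w^k\frac{\partial}{\partial\bar w^k},
\]
which are smooth on all of $M$. The Euclidean divergence of $T^\alpha$ is $-\epsilon(n+1)\bar w^\alpha$, and $T^\alpha Y=\epsilon Y\bar w^\alpha$. Hence $T^\alpha$ has divergence zero with respect to $du$.

\paragraph{Local times.}
Set $T=T^1$, and define $\ell$, $\chi=T\ell$ and $x$ by
\[
\begin{array}{c|c|c|c|c}
M&\ell&\chi&x&Tx\\ \hline
\bS^n&-\log|z|&u^1/z&u^1&z\\
\CP^n&-\log Y&\bar w^1&w^1&1\\
\CH^n&Y-1&Y\bar w^1&w^1&1
\end{array}
\]
In each case $\ell\ge0=\ell(o)$, and the sets $\{\ell\le R\}$ are compact in $M^\circ$.

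\subsection{The spin models}\label{s:models}

Each edge $\{i,j\}$ carries an interaction $W=\int W_m\,\nu(dm)$, where $m=(m_{ij},m_{ji})$. Its parameters may depend on the edge. We require
\begin{equation}\label{e:int}
\int(1+|m|)^k\sup_{M^\circ\times M^\circ}|W_m|\;\nu(dm)<\infty\qquad\text{for all }k.
\end{equation}

\paragraph{Compact spaces.}
Let $c_p\ge0$ with $\sum_pp^kc_p<\infty$ for all $k$. Let $\nu$ be counting measure, and define
\begin{align}
\bS^n:\quad W_m&=\sum_pc_p\binom p{m_{ij}}(z_iz_j)^{m_{ij}}q_{ij}^{\,p-m_{ij}},\label{e:WS}\\
\CP^n:\quad W_m&=\sum_pc_p\binom p{m_{ij}}\binom p{m_{ji}}(Y_iY_j)^p\,q_{ij}^{\,p-m_{ij}}q_{ji}^{\,p-m_{ji}}.\label{e:WP}
\end{align}
The sums are over $p\ge\max(m_{ij},m_{ji})$. By the binomial theorem, $W=\sum c_p\cos^pd$ and $W=\sum c_p\cos^{2p}d$, respectively. We have $|z_iz_j|+|q_{ij}|\le1$ in the first case and $Y_iY_j(1+|q_{ij}|)^2\le1$ in the second. So the $p$th term has modulus at most $c_p$, and \eqref{e:int} holds.

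\paragraph{Complex hyperbolic space.}
Define
\begin{equation}\label{e:WH}
W_m=\exp(-m_{ij}s_{ij}-m_{ji}s_{ji}),
\end{equation}
and let $\nu$ be any positive measure on $[0,\infty)^2$ satisfying \eqref{e:int}. From $|q_{ij}|\le|w_i||w_j|$ we get
\begin{equation}\label{e:res}
\Re s_{ij}\ge\tfrac12,\qquad \Re s_{ij}\,\Re s_{ji}\ge1 .
\end{equation}
The measure
\begin{equation}\label{e:gamma}
\nu(dm)=\frac{m_{ij}^{\alpha_{ij}-1}m_{ji}^{\alpha_{ji}-1}}{\Gamma(\alpha_{ij})\Gamma(\alpha_{ji})}\,dm,\qquad \alpha_{ij},\alpha_{ji}>0,
\end{equation}
is therefore allowed. It gives $W=s_{ij}^{-\alpha_{ij}}s_{ji}^{-\alpha_{ji}}$, which is $\cosh^{-2\alpha_{ij}}d$ when $\alpha_{ij}=\alpha_{ji}$.

For a general mixture, let $\nu$ be $c\,\delta_0$ plus the image of $\frac12\,dA\,\theta(d\beta)$ under $(A,\beta)\mapsto\frac\beta2(e^A,e^{-A})$, where $A\in\R$ and $\beta>0$. The identity $\frac12\int e^{-\beta(se^A+te^{-A})/2}dA=K_0(\beta\sqrt{st})$ is clear for $s,t>0$, and extends analytically to $\Re s,\Re t>0$. Thus
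\begin{equation}\label{e:bessel}
W=c+\int K_0(\beta\cosh d)\,\theta(d\beta).
\end{equation}
By \eqref{e:res}, $|W_m|\le e^{-\beta\max(1,\frac12\cosh A)}$. The integral over $A$ in \eqref{e:int} is then at most $C_k(1+\beta)^{k+1}K_0(\beta)$. So \eqref{e:int} holds if $K_0(\beta)\theta(d\beta)$ has finite moments of all orders.

In all three cases the moment conditions hold whenever the mixture $W$ is smooth. To see this, differentiate in $\cos d$ or $\cosh d$, let $d\downarrow0$, and use monotone convergence.

\paragraph{The expectation.}
Fix the spins on a set $\partial\subset\Lambda$, possibly empty, at points of $M^\circ$. Let $\mathbf W_m$ be the product of the kernels $W_m$ over the edges, and let $\boldsymbol\nu$ be the product of the measures $\nu$. The unnormalised expectation is
\[
[F]=\iint F(u,m)\,\mathbf W_m(u)\,\boldsymbol\nu(dm)\prod_{i\notin\partial}du_i .
\]
On functions of $u$ alone, this is the Gibbs measure with interaction $W$. An external field is represented by a pinned vertex. The next lemma shows that the initial state of the walk also has a positive distribution.

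\begin{lemma}\label{l:pos}
If the pinned spins have non-negative coordinates, then the image of $[\,\cdot\,]$ under $(u,m)\mapsto(\ell,m)$ is a positive measure.
\end{lemma}

\begin{proof}
For fixed $(\ell,m)$, the weight $\mathbf W_m$ is an absolutely convergent series with non-negative coefficients in the variables $z_i,u_i^\alpha$, or $w_i^\alpha,\bar w_i^\alpha$. Average each unpinned spin over its level set of $\ell$. By the symmetry under changes of sign or phase, a monomial in that spin has average zero unless it is the squared modulus of a monomial.
\end{proof}

\subsection{Fundamental integration by parts identity}

Let $\zeta$ be the hitting time of $\partial$, and define
\[
Gf(j,\ell,m)=\E_{j,\ell,m}\int_0^\zeta f(X_t,L_t,m_t)\,dt .
\]

\begin{lemma}\label{l:ward}
Let $\rho$ be a smooth function on $(M^\circ)^\Lambda$. Let $f(j,\ell,m)$ have bounded support and vanish for $j\in\partial$. If $f$ is $C^1$ in $\ell$, and $f$ and $\nabla_\ell f$ are bounded by a polynomial in $|m|$, then
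\begin{equation}\label{e:ward1}
\sum_{j\notin\partial}\big[(T_j\rho)f(j,\ell,m)\big]=-\sum_{j\in\Lambda}\big[\rho\,\chi_j\,\cL f(j,\ell,m)\big].
\end{equation}
If instead $f$ is bounded, with no smoothness assumed, then
\begin{equation}\label{e:ward2}
\sum_{j\notin\partial}\big[\rho\,\chi_jf(j,\ell,m)\big]
=\sum_{j\notin\partial}\big[(T_j\rho)\,Gf(j,\ell,m)\big]+\sum_{r\in\partial}\chi_r\sum_j\big[\rho\, m_{rj}\,Gf(j,\ell,m^{rj})\big].
\end{equation}
\end{lemma}

\begin{proof}
We first show that for one edge, and for $\phi$ of polynomial growth,
\begin{equation}\label{e:edge}
\int(T_iW_m)\,\phi(m)\,\nu(dm)=\int W_m\big(\chi_jm_{ji}\,\phi(m^{ji})-\chi_im_{ij}\,\phi(m)\big)\nu(dm).
\end{equation}
On $\CH^n$ we have $T_is_{ij}=\chi_i$ and $T_is_{ji}=-\chi_j$, so \eqref{e:edge} is immediate from \eqref{e:WH}. On the compact spaces,
\begin{align*}
\bS^n:&\quad T_i(z_iz_j)=-\chi_i\,z_iz_j,\qquad T_iq_{ij}=\chi_j\,z_iz_j,\\
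\CP^n:&\quad T_iY_i=-\chi_iY_i,\qquad T_iq_{ij}=\chi_iq_{ij},\qquad T_iq_{ji}=\chi_j .
\end{align*}
Insert these into \eqref{e:WS} and \eqref{e:WP}, and use $(p-k)\binom pk=(k+1)\binom p{k+1}$. In both cases
\[
T_iW_m=-\chi_im_{ij}W_m+\chi_j\,m'_{ji}W_{m'},
\]
where $m'$ is determined by $(m')^{ji}=m$. A shift of the summation variable gives \eqref{e:edge}.

By \eqref{e:edge} and the product rule,
\[
\int T_i\big(\mathbf W_mf(i,\ell,m)\big)\,d\boldsymbol\nu
=\int\mathbf W_m\Big(\chi_i\Big(\frac{\partial}{\partial\ell_i}-\sum_jm_{ij}\Big)f(i,\ell,m)+\sum_j\chi_jm_{ji}f(i,\ell,m^{ji})\Big)d\boldsymbol\nu .
\]
The sum of the right side over $i$ is $\int\mathbf W_m\sum_j\chi_j\cL f(j,\ell,m)\,d\boldsymbol\nu$. Multiply by $\rho$ and integrate by parts in the unpinned spins. There is no boundary term because $f$ has bounded support, and \eqref{e:int} justifies exchanging the integrals. This proves \eqref{e:ward1}.

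Both sides of \eqref{e:ward2} are integrals of $f$ against complex measures that are finite where $\ell$ is bounded. We may therefore assume that $f$ is smooth in $\ell$ with bounded derivatives. Put $f_t(j,\ell,m)=\E_{j,\ell,m}(f(X_t,L_t,m_t)1_{t<\zeta})$. Since $\ell$ enters only as a translation of $L_t$, the function $f_t$ has the same properties as $f$. It vanishes identically for large $t$, because $\sum_iL_t^i\ge t$. For $j\notin\partial$ the backward equation gives $\cL f_t(j,\cdot)=\partial_tf_t(j,\cdot)$. For $r\in\partial$ we have $\cL f_t(r,\ell,m)=\sum_jm_{rj}f_t(j,\ell,m^{rj})$. Apply \eqref{e:ward1} to $f_t$ and integrate over $t>0$.
\end{proof}

In the rest of this section, $[\,\cdot\,]$ is any of the three models and $\E$ is the corresponding walk.

\subsection{BFS--Dynkin isomorphism theorem}

\begin{theorem}\label{t:dynkin}
Let $a,b\notin\partial$, and let $g(\ell,m)$ be bounded with bounded support. Then
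\begin{equation}\label{e:dynkin}
\big[x_a\chi_b\,g(\ell,m)\big]=\Big[(Tx)_a\,\E_{a,\ell,m}\int_0^\zeta g(L_t,m_t)1_{X_t=b}\,dt\Big].
\end{equation}
On $\bS^n$, the function $g$ may also depend on the signs of the $z_i$, which the walk leaves unchanged.
\end{theorem}

\begin{proof}
Take $\rho=x_a$ and $f=1_{j=b}\,g$ in \eqref{e:ward2}. The last term of \eqref{e:ward2} is absent if $\partial=\emptyset$ or if all pinned spins equal $o$, since $\chi(o)=0$; \emph{these are the boundary conditions under which \eqref{e:dynkin} is asserted}. For other pinned spins that term has to be added to the right side. For the final statement, multiply $\rho$ by the indicator of a sign pattern, which is smooth on $(M^\circ)^\Lambda$, and sum over the patterns.
\end{proof}

\subsection{Ray--Knight isomorphism}

Pin the single spin $u_a$ at a point with $\ell(u_a)=\gamma$. Let $\mu_\gamma$ be the resulting distribution of $(\ell,m)$. The weight $\mathbf W_m$ is invariant under $O(1)\times O(n)$ or $U(n)$, which acts transitively on the level sets of $\ell$. So $\mu_\gamma$ depends only on $\gamma$, and it is positive by Lemma~\ref{l:pos}. Let $\tau(\gamma)=\inf\{t:L_t^a\ge\gamma\}$.

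\begin{theorem}\label{t:rk}
For every $\gamma\ge0$ and every $g\ge0$,
\begin{equation}\label{e:rk}
\int g\,d\mu_\gamma=\int\E_{a,\ell,m}\big(g(L_{\tau(\gamma)},m_{\tau(\gamma)})1_{\tau(\gamma)<\infty}\big)\,\mu_0(d\ell,dm).
\end{equation}
For the mixtures in \eqref{e:table}, $\tau(\gamma)$ is almost surely finite for $\mu_0$-almost every $(\ell,m)$.
\end{theorem}

\begin{proof}
We may assume that $\gamma>0$ and that $g$ is bounded, continuous in $\ell$ and of bounded support. For $\ell_a\le\gamma$, let $\hat g(\ell,m)$ be the expectation on the right of \eqref{e:rk}. It is continuous in $\ell$, because the walk almost surely does not leave $a$ at the moment when the time spent there equals a given number. By \eqref{e:int} and dominated convergence, $F(s)=\int\hat g\,d\mu_s$ is continuous on $[0,\gamma]$. The claim is that $F(\gamma)=F(0)$.

Let $\rho$ be a smooth function on $M$ with compact support in $\{0<\ell<\gamma\}$. Let $h$ be a bounded probability density supported between $\max_{\operatorname{supp}\rho}\ell$ and $\gamma$. Apply \eqref{e:ward2} with $\partial=\emptyset$ to $\rho(u_a)$ and $f=1_{j=a}h(\ell_a)\hat g$. The left side vanishes. For $u_a\in\operatorname{supp}\rho$, the substitution $s=L^a_t$ and the strong Markov property give
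\[
Gf(a,\ell,m)=\int h(s)\,\E_{a,\ell,m}\big(\hat g(L_{\tau(s)},m_{\tau(s)})1_{\tau(s)<\infty}\big)ds=\hat g(\ell,m).
\]
Hence $\int_M(T\rho)\,F(\ell(u))\,du=0$. In other words, $T(F\circ\ell)=0$ as a distribution on $\{0<\ell<\gamma\}$. Each positive level set of $\ell$ contains a point where $\chi\ne0$. Near such a point $\ell$ is a coordinate and $T(F\circ\ell)=\chi\,(F'\circ\ell)$. So $F'=0$ on $(0,\gamma)$, which proves \eqref{e:rk}.

On the compact spaces, $\mu_\gamma$ and $\mu_0$ have the same finite mass, since $W$ is invariant under isometries. Taking $g=1$ shows that $\tau(\gamma)<\infty$. For \eqref{e:bessel}, $m_{ij}>0$ if and only if $m_{ji}>0$, so $a$ is recurrent.
\end{proof}

\subsection{Eisenbaum isomorphism theorem}

Here the pinned spins are moved away from $o$, and the walk enters from $\partial$.

\begin{theorem}\label{t:eis}
Let $a\notin\partial$, and let $g$ be bounded with bounded support. Then
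\[
\big[\chi_a\,g(\ell,m)\big]=\sum_{r\in\partial}\chi_r\sum_j\Big[m_{rj}\,\E_{j,\ell,m^{rj}}\int_0^\zeta g(L_t,m_t)1_{X_t=a}\,dt\Big].
\]
\end{theorem}

\begin{proof}
Take $\rho=1$ and $f=1_{j=a}\,g$ in \eqref{e:ward2}.
\end{proof}

\section{Isomorphism theorems for supersymmetric spin models}\label{s:susy}

We use Berezin integration with the conventions of \cite[Appendices A and B]{BHS}.

\subsection{The models}

To define $\CH^{1|1}$ and $\CP^{1|1}$, replace $w\in\C^n$ by $w=(\varphi,\psi)$. Here $\varphi=w^1$ is complex, and $\psi,\bar\psi$ are Grassmann generators. Put
\[
q_{ij}=\varphi_j\bar\varphi_i+\psi_j\bar\psi_i,\qquad |w_i|^2=q_{ii},\qquad
T=\partial_\varphi-\epsilon\bar\varphi\,(\bar\varphi\,\partial_{\bar\varphi}+\bar\psi\,\partial_{\bar\psi}).
\]
Let $du$ be $Y$ times the flat Berezin integral, normalised so that $e^{-|w|^2}$ has flat integral one. The flat superdivergence of $T$ is $-\epsilon(2-1)\bar\varphi$, and $TY=\epsilon\bar\varphi Y$. So $T$ again preserves $du$.

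To define $\bS^{2|2}$, take $\tilde u\in\R^{2|2}$, $z=\pm\sqrt{1-\tilde u\cdot\tilde u}$ and $T=z\,\partial_{u^1}$. Integrate with density $1/|z|$ and sum over both signs. In all three cases, $\ell$, $\chi$, $x$, $W_m$ and $[\,\cdot\,]$ are given by the formulas of Section~\ref{s:iso}.

The supersymmetry generator $Q$ is the antiderivation given, in complex coordinates, by $Q\varphi=\psi$, $Q\bar\varphi=\bar\psi$, $Q\psi=-\varphi$ and $Q\bar\psi=\bar\varphi$. It annihilates smooth functions of the $q_{ij}$. The localisation theorem \cite[Appendix A.4]{BHS} states that the flat integral of a smooth compactly supported form annihilated by $Q$ is its degree zero part at the origin.

We write $[\,\cdot\,]_0$ for the model of Section~\ref{s:models} with $n=0$, in which $\ell=0$. In the complex cases $M$ is then a point, and only the edge variables are random. For the sphere it is the Ising model, and $m$ is its random current when $c_p=\beta^p/p!$.

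\subsection{Isomorphism theorems}

\begin{theorem}\label{t:susy}
Consider $\bS^{2|2}$, $\CP^{1|1}$ or $\CH^{1|1}$. Let $g(\ell,m)$ be bounded with bounded support, and smooth in $\ell$ with bounded derivatives. With no pinned spins,
\begin{equation}\label{e:sdynkin}
\big[x_a\chi_b\,g(\ell,m)\big]=\Big[(Tx)_a\,\E_{a,0,m}\int_0^\infty g(L_t,m_t)1_{X_t=b}\,dt\Big]_0 .
\end{equation}
If $u_a$ is pinned at an ordinary point with $\ell(u_a)=\gamma>0$ on the left, and at $o$ on the right, then
\begin{equation}\label{e:srk}
\big[g(\ell,m)\big]=\Big[\E_{a,0,m}\big(g(L_{\tau(\gamma)},m_{\tau(\gamma)})1_{\tau(\gamma)<\infty}\big)\Big]_0 .
\end{equation}
\end{theorem}

\begin{proof}
For smooth $f$, the proof of Lemma~\ref{l:ward} uses only that $T$ is an even derivation preserving $du$, together with the formulas for its action on $z$, $Y$, $q$ and $s$. These are unchanged. Expanding in the Grassmann variables produces factors that are polynomial in $m$ or $p$, and the moment assumptions control them. So \eqref{e:dynkin} holds. For fixed signs, the integrand on its right side is a function of the $q_{ij}$. Localisation gives \eqref{e:sdynkin}.

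For \eqref{e:srk}, integrate $\mathbf W_mg$ over $m$ and over all spins except $u_a$. On the sphere take $z_a>0$. The result is an even form $\Phi=\Phi_0+\Phi_1\psi_a\bar\psi_a$ with $Q\Phi=0$. This equation says that $d\Phi_0=\Phi_1\,d|\varphi_a|^2$. Hence $\Phi=F(\ell_a)$ away from the origin, where $F(\gamma)$ is the left side of \eqref{e:srk}.

Let $h\in C_c^\infty(0,\infty)$. Apply \eqref{e:sdynkin} with $b=a$ to $h(\ell_a)g$, inserting $1_{z_a>0}$ on the sphere. The left side is $\int x\chi\,h(\ell)F(\ell)\,du$. By \eqref{e:sdynkin} for a graph with one vertex, this equals $\int hF\,d\gamma$. After the substitution $\gamma=L^a_t$, the right side is the integral of $h$ against the right side of \eqref{e:srk}. Both sides of \eqref{e:srk} are continuous in $\gamma$, so they agree.
\end{proof}

For $\CH^{1|1}$ with the measure \eqref{e:gamma}, we have $s_{ij}=1$ under $[\,\cdot\,]_0$. The rates $m_{ij}$ are then independent $\mathrm{Gamma}(\alpha_{ij})$ variables, and \eqref{e:srk} becomes \eqref{e:dirichlet}.

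\section{Classification of geometries and interactions}\label{s:class}

\subsection{Isomorphism structures}

Let $M$ be a connected Riemannian manifold, and put $\sigma=d^2/2$. In this section an \emph{interaction} is a smooth function $W=k(\sigma)$ on $M\times M$, where $k$ is smooth near $0$ and $k(0)>0>k'(0)$. We ask for the Ward identity only on the graph with one edge $\{1,2\}$.

\begin{definition}\label{d:structure}
An \emph{isomorphism structure} on $M$ consists of:
\begin{enumerate}
\item[(a)] a smooth real function $\ell$ on an open dense set $M^\circ$, with a critical point $o$;
\item[(b)] finitely many smooth complex vector fields on $M$, whose real and imaginary parts span the tangent space at $o$;
\item[(c)] an interaction $W$, written on $M^\circ\times M^\circ$ as $\int W_m\,\nu(dm)$, with complex kernels $W_m$ and a positive measure $\nu$ on an arbitrary measurable space;
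\item[(d)] positive jump kernels $R_i\phi(\ell,m)=\int\phi(\ell,m')\,r_i(\ell,m;dm')$ for $i=1,2$, which define
\[
\cL f(i,\cdot)=D_if(i,\cdot)+R_if(3-i,\cdot),\qquad D_i\phi=\partial_{\ell_i}\phi-(R_i1)\phi .
\]
\end{enumerate}
We require a vector space $\mathcal A$ of functions $\phi(\ell,m)$ that contains $1$, is preserved by $D_i$ and $R_i$, and for which
\[
\ip{\phi}(u_1,u_2)=\int\phi(\ell_1,\ell_2,m)\,W_m(u_1,u_2)\,\nu(dm)
\]
is smooth. The identity \eqref{e:ward} must hold for every field $T$ in (b), every $\rho\in C_c^\infty(M^\circ\times M^\circ)$, and every $f$ with $f(1,\cdot),f(2,\cdot)\in\mathcal A$.
\end{definition}

Condition (b) says that one walk serves all spin components. It excludes products $\R\times N$ in which the factor $N$ plays no part.

Each space in \eqref{e:table} carries such a structure, for every non-constant smooth mixture. Take for $\mathcal A$ the polynomials in $m$ with coefficients smooth in $\ell$. Their averages $\ip\phi$ are smooth, since they are combinations of derivatives of the mixture. For $\bS^n$, $\CP^n$ and $\CH^n$ the identity is \eqref{e:ward1}, after cutting off $f$ away from the support of $\rho$. For $\R^n$ and $\HH^n$ it is \cite[Lemmas 2.1 and 3.2]{BHS}, with $m=\beta$ left unchanged by the walk.

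\begin{theorem}\label{t:spaces}
If a complete manifold $M$ carries an isomorphism structure, then $M$ is homogeneous and, up to scale, locally isometric to $\R^n$, $\HH^n$, $\bS^n$, $\CH^n$ or $\CP^n$.

If $M$ is an irreducible symmetric space, the same conclusion holds when (b) is replaced by a single vector field with $T(o)\ne0$.
\end{theorem}

\subsection{From the Ward identity to curvature}

Let $V$ be the tangent space at $o$, and extend its inner product bilinearly to $V_\C=V\otimes\C$. Let $U\subset V_\C$ be the complex span of the vectors $T(o)$. Condition (b) says that $U+\bar U=V_\C$. Let $\mathrm{Rm}$ be the curvature tensor, with $\mathrm{Rm}(a,b,b,a)\geq 0$ on the sphere. The Jacobi operator $\cJ_b$ is the symmetric operator defined by $\ip{\cJ_ba,c}=\mathrm{Rm}(a,b,b,c)$.

\begin{lemma}\label{l:jacobi}
Assume Definition~\ref{d:structure}, with the spanning condition replaced by $U\ne0$. Then the real and imaginary parts of each $T$ are Killing fields. Moreover, there is a linear map $S$ on $V_\C$ such that
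\begin{equation}\label{e:jacobi}
\cJ_b\,\xi=\ip{Sb,b}\,\xi-\ip{\xi,b}\,Sb\qquad(\xi\in U,\ b\in V_\C).
\end{equation}
\end{lemma}

\begin{proof}
Taking $f=1$ in \eqref{e:ward} gives
\[
(T_1+T_2)W+\big(\operatorname{div}T(u_1)+\operatorname{div}T(u_2)\big)W=0 .
\]
On the diagonal $W>0$ and $dW=0$, so $\operatorname{div}T=0$. It follows that $(T_1+T_2)\sigma=0$ near the diagonal. Thus $\Re T$ and $\Im T$ are Killing fields on $M^\circ$, and on $M$ by continuity.

Taking $f=1_{j=1}\phi$ and integrating by parts now gives
\begin{equation}\label{e:pointwise}
T_1\ip\phi=\chi_1\ip{D_1\phi}+\chi_2\ip{R_2\phi}.
\end{equation}
Put $\phi=1$ and divide by $k'(\sigma)$. In normal coordinates $u_1=\exp_oa$ and $u_2=\exp_ob$, we obtain
\[
T_1\sigma(a,b)=\chi(a)A(a,b)+\chi(b)B(a,b),
\]
where $A$ and $B$ are smooth near $0$ and do not depend on $T$.

Let $\xi=T(o)$. The component of a Killing field along a geodesic is constant, so $T_1\sigma(a,0)=\ip{\xi,a}$. Also $\chi(0)=0$, since $o$ is critical for $\ell$. Hence $\ip{\xi,a}=\chi(a)A(a,0)$. Differentiating at $a=0$, for a field with $\xi\ne0$, shows that $A(0,0)\ne0$. We can therefore solve for $\chi$, which gives
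\begin{equation}\label{e:ideal}
T_1\sigma(a,b)=\ip{\xi,a}\tilde A(a,b)+\ip{\xi,b}\tilde B(a,b).
\end{equation}
Again $\tilde A$ and $\tilde B$ are smooth and do not depend on $T$.

The standard expansion of the distance is
\[
\sigma(a,b)=\tfrac12|a-b|^2-\tfrac16\ip{\cJ_ba,a}+O\big((|a|+|b|)^5\big).
\]
The first term contributes to $T_1\sigma$ only terms of degree at most one in $b$. So the part of $T_1\sigma$ that is linear in $a$ and quadratic in $b$ is $-\frac13\ip{\cJ_b\xi,a}$. Comparison with \eqref{e:ideal} gives
\[
\ip{\cJ_b\xi,a}=P(b)\ip{\xi,a}-\ip{\xi,b}\ip{Sb,a}
\]
for a quadratic form $P$ and a linear map $S$ that do not depend on $\xi$. Setting $a=b$ shows that $P(b)=\ip{Sb,b}$. The identity is linear in $\xi$ and polynomial in $b$, so it extends to $U\times V_\C$.
\end{proof}

\begin{lemma}\label{l:algebra}
Suppose that \eqref{e:jacobi} holds, that $U+\bar U=V_\C$, and that $\dim U\ge2$. Then either the sectional curvature at $o$ is constant, or
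\begin{equation}\label{e:curv}
\mathrm{Rm}(a,b,b,a)=\kappa\big(|a|^2|b|^2-\ip{a,b}^2\big)+\lambda\ip{Ja,b}^2\qquad(a,b\in V)
\end{equation}
for real numbers $\kappa$ and $\lambda\ne0$ and an orthogonal complex structure $J$ on $V$.
\end{lemma}

\begin{proof}
For real $b$, choose a non-zero $\xi\in U$ with $\ip{\xi,b}=0$. By \eqref{e:jacobi}, $\ip{Sb,b}$ is an eigenvalue of the real symmetric operator $\cJ_b$. So it is real.

Let $S^{\mathsf T}$ be the transpose of $S$, and let $\xi,\eta\in U$. The identities $\ip{\cJ_b\xi,\eta}=\ip{\xi,\cJ_b\eta}$ and $\ip{\cJ_b\xi,\bar\eta}=\ip{\xi,\overline{\cJ_b\eta}}$ become
\begin{equation}\label{e:sym}
\ip{\xi,b}\ip{S^{\mathsf T}\eta,b}=\ip{\eta,b}\ip{S^{\mathsf T}\xi,b},\qquad
\ip{\xi,b}\ip{S^{\mathsf T}\bar\eta,b}=\ip{\bar\eta,b}\ip{\overline{S^{\mathsf T}\bar\xi},b}.
\end{equation}
These are identities between products of linear forms in $b$. Given $\eta\ne0$, choose $\xi$ proportional to neither $\eta$ nor $\bar\eta$. Unique factorisation shows that $\eta$ and $\bar\eta$ are eigenvectors of $S^{\mathsf T}$. Hence $S^{\mathsf T}$ is a scalar $c$ on $U$ and a scalar $c'$ on $\bar U$. By the second identity in \eqref{e:sym}, $c'$ is real.

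If $c=c'$, then $\cJ_b\xi=c(|b|^2\xi-\ip{\xi,b}b)$ for $\xi\in U$. By conjugation this holds on $V_\C$, and the curvature is constant.

If $c\ne c'$, then $V_\C=U\oplus\bar U$. Let $J$ be the complex structure on $V$ that equals $i$ on $U$ and $-i$ on $\bar U$. Then $S^{\mathsf T}=\kappa-i\lambda J$, with $\kappa=\frac12(c+c')$ and $\lambda=\frac12(c-c')$. We know that $\kappa|b|^2-i\lambda\ip{Jb,b}$ is real for real $b$. Summing over an orthonormal basis and using $\operatorname{tr}J=0$ shows that $\kappa$ is real. Then $\lambda=\kappa-c'$ is real and non-zero, so $\ip{Jb,b}=0$. Thus $J$ is orthogonal and $S=\kappa+i\lambda J$. Since $\ip{\xi,Jb}=-i\ip{\xi,b}$, equation \eqref{e:jacobi} reads
\[
\cJ_b\xi=\kappa\big(|b|^2\xi-\ip{\xi,b}b\big)+\lambda\ip{\xi,Jb}Jb .
\]
This extends to $V_\C$ by conjugation, and gives \eqref{e:curv}.
\end{proof}

In dimension at least six the next lemma is contained in \cite{TV}. We give a proof that also covers dimension four.

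\begin{lemma}\label{l:kahler}
Suppose that \eqref{e:curv} holds on an open set, with constants $\kappa$ and $\lambda\ne0$ and a smooth field $J$. Then $\nabla J=0$.
\end{lemma}

\begin{proof}
Let $\Omega(a,b)=\ip{Ja,b}$, and let
\[
\Theta(a,b,c,e)=\Omega(a,e)\Omega(b,c)-\Omega(a,c)\Omega(b,e)-2\Omega(a,b)\Omega(c,e).
\]
This tensor has the algebraic symmetries of a curvature tensor, and $\Theta(b,a,a,e)=3\Omega(b,a)\Omega(e,a)$. By \eqref{e:curv}, $\mathrm{Rm}-\frac\lambda3\Theta$ is the parallel tensor of constant curvature $\kappa$. So $\Theta$ satisfies the second Bianchi identity
\[
(\nabla_v\Theta)(a,Ja,\cdot,\cdot)+(\nabla_a\Theta)(Ja,v,\cdot,\cdot)+(\nabla_{Ja}\Theta)(v,a,\cdot,\cdot)=0 .
\]
Put $N(v,a,b)=(\nabla_v\Omega)(a,b)$. It is antisymmetric in $a$ and $b$, and $N(v,a,Ja)=0$ because $J$ is orthogonal.

Let $a$ be a unit vector, and let $v$ and $e$ be orthogonal to $a$ and $Ja$. With last arguments $(v,a)$, the three terms of the Bianchi identity are $-3N(v,v,a)$, $0$ and $0$. So $N(v,v,\cdot)$ vanishes on the orthogonal complement of $v$ and $Jv$. It also vanishes on $v$ and $Jv$. Hence $N$ is alternating.

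With last arguments $(a,e)$, the three terms are $3N(v,e,a)$, $N(a,v,e)$ and $0$. Hence $4N(a,v,e)=0$. Finally, $N(a,\cdot,\cdot)$ vanishes when one of its arguments is $a$ or $Ja$. So $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:spaces}]
Killing fields on a complete manifold are complete. By Lemma~\ref{l:jacobi} and (b), the orbit of $o$ under the isometry group contains a ball around $o$. It then contains a ball of the same radius around each of its points, so it is all of $M$.

If $\dim U=1$, then $\dim M\le2$, and homogeneity gives constant curvature. Otherwise apply Lemma~\ref{l:algebra}. In its first case $M$ has constant curvature. In its second case, transport $J$ to a neighbourhood of $o$ by a smooth family of isometries. By Lemma~\ref{l:kahler}, the metric there is K\"ahler with constant holomorphic sectional curvature. Such a metric is, up to scale, locally that of $\C^n$, $\CH^n$ or $\CP^n$ \cite[Chapter IX, \S7]{KN}. This proves the first statement.

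Now let $M$ be an irreducible symmetric space that is not flat, and let $\xi=T(o)\ne0$. We use the standard structure theory \cite{Hel}. After multiplying $\xi$ by a scalar, we may assume that $e=\Re\xi$ is a unit vector. By \eqref{e:jacobi},
\begin{equation}\label{e:eigen}
\xi\text{ is an eigenvector of }\cJ_b\text{ whenever }b\in V_\C\text{ and }\ip{\xi,b}=0 .
\end{equation}
Let $V=\mathfrak a\oplus\bigoplus_\alpha V_\alpha$ be the root decomposition for a maximal flat. For $b\in\mathfrak a_\C$, the operator $\cJ_b$ is $0$ on $\mathfrak a$ and $\pm\alpha(b)^2$ on $V_\alpha$. The connected isotropy group acts irreducibly on $V$. So each component of $he$ is an analytic function of the group element $h$ that is not identically zero. We may therefore choose the flat so that all components of $\xi$ are non-zero. If $\dim\mathfrak a\ge2$, take a non-zero $b\in\mathfrak a_\C$ with $\ip{\xi,b}=0$. Then \eqref{e:eigen} forces $\alpha(b)=0$ for every root, which is impossible. So $M$ has rank one.

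It remains to exclude the quaternionic spaces of dimension at least eight and the Cayley planes. In these spaces, after scaling, the Jacobi operator of any unit vector has eigenvalues $\delta$ and $4\delta$ on the orthogonal complement of that vector, where $\delta=\pm1$. Both multiplicities are at least three. Choose non-zero $b_1$ and $b_4$ in the two eigenspaces of $\cJ_e$, orthogonal to $\Im\xi$, and let $b=b_1+b_4$. By \eqref{e:eigen}, $e$ is an eigenvector of $\cJ_b$. So the plane spanned by $e$ and $b$ has curvature $\delta$ or $4\delta$. But its curvature is $\delta(|b_1|^2+4|b_4|^2)/|b|^2$, which lies strictly between these values.
\end{proof}

\subsection{The possible interactions}

Let $M$ be one of the spaces in \eqref{e:table}. Let $B=M$ if $M$ is not compact, and $B=\{d(o,\cdot)<\pi/2\}$ otherwise. Call an isomorphism structure \emph{standard} if the following three conditions hold.
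\begin{itemize}
\item Its vector fields are the $T^\alpha$ of Section~\ref{s:spaces}. On $\R^n$ and $\HH^n$ this means $T^\alpha=z\,\partial_{u^\alpha}$, with $z=1$ and $z=\cosh d(o,u)$, respectively.
\item On $B$, the function $\ell$ is a smooth function of $d(o,\cdot)^2$ with positive derivative.
\item $W_m(o,v)\ge0$ for all $v\in B$.
\end{itemize}
The structures described after Definition~\ref{d:structure} are standard.

\begin{theorem}\label{t:interactions}
Let $n\ge2$, and let $W$ be an interaction on one of the spaces in \eqref{e:table}. If $M=\bS^n$, assume that $W$ is real analytic. Then $W$ belongs to a standard isomorphism structure if and only if it is a mixture of the basic interactions for $M$.
\end{theorem}

\begin{proof}
Only necessity remains. We iterate \eqref{e:pointwise} on $B\times B$. We will use Bernstein's theorems \cite{Wid,BCR}. A function with all derivatives non-negative is a power series with non-negative coefficients if its domain is $(0,1)$. It is a mixture of the functions $e^{\beta y}$, $\beta\ge0$, if its domain is a left half-line. A completely monotone function on a quadrant is the Laplace transform of a unique positive measure.

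\emph{Real spaces.} Write $W=F(y)$, where $y=-d^2/2$, $-\cosh d$ or $\cos d$. Let $T=T^1+iT^2$ and $\omega=u^1+iu^2$. Then $T\omega=0$, and $\chi=h\omega$ with $h$ smooth and positive. We compute modulo the ideal generated by $\omega_1$, which $T_1$ preserves. We have
\[
T_1z_1\equiv0,\qquad T_1y\equiv z_1\omega_2,\qquad T_1\ip\phi\equiv h_2\omega_2\ip{R_2\phi}.
\]
Applying $T_1$ to $W=\ip1$ a total of $p$ times gives
\[
F^{(p)}(y)\,(z_1\omega_2)^p\equiv(h_2\omega_2)^p\ip{R_2^p1}.
\]
At $u_1=o$ this is an equality, and $\ip{R_2^p1}\ge0$. Hence all derivatives of $F$ are non-negative on $(-\infty,0)$, $(-\infty,-1)$ or $(0,1)$, respectively. Bernstein's theorems give the result. On the sphere, analyticity extends the power series to $y<0$.

\emph{Complex spaces.} Write $W=F(st)$, where $s=s_{12}$ and $t=s_{21}$. Here $T^\alpha\ell=h\bar w^\alpha$, with $h$ a smooth positive function of $|w|^2$. Let $\mathsf P$ be $T^1$ acting on $u_1$, and let $\mathsf P'$ be $T^2$ acting on $u_2$. Both preserve the ideal generated by the coordinates $\bar w_1^1$ and $\bar w_2^2$. Modulo this ideal, both annihilate every $\bar w_i^\alpha$ and $|w_i|^2$, and
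\begin{align*}
\mathsf Ps&\equiv0,&\mathsf Pt&\equiv-\epsilon Y_2\bar w_2^1,&\mathsf P\ip\phi&\equiv h_2\bar w_2^1\ip{R_2\phi},\\
\mathsf P't&\equiv0,&\mathsf P's&\equiv-\epsilon Y_1\bar w_1^2,&\mathsf P'\ip\phi&\equiv h_1\bar w_1^2\ip{R_1\phi}.
\end{align*}
Apply $\mathsf P^p(\mathsf P')^{p'}$ to $W$, and evaluate at $w_1=(0,a,0,\dots)$ and $w_2=(b,0,\dots)$ with $a,b>0$. This gives
\[
(-\epsilon\partial_t)^p(-\epsilon\partial_s)^{p'}F(st)=(h_2/Y_2)^p(h_1/Y_1)^{p'}\ip{R_2^pR_1^{p'}1}.
\]
Letting $a\to0$ shows that the left side is non-negative at $s=1$ and $t=Y_2$. On $\CP^n$, take $p'=0$. Then all derivatives of $F$ are non-negative on $(0,1)$, as required.

On $\CH^n$, note that $t^ps^{p'}\partial_t^p\partial_s^{p'}F(st)$ depends only on $st$. So $F(st)$ is completely monotone on $(1,\infty)^2$. It is therefore the Laplace transform of a positive measure on $[0,\infty)^2$ that is finite on bounded sets. By uniqueness, this measure is invariant under $(m,m')\mapsto(e^Am,e^{-A}m')$. On each open half-axis it is thus a multiple of $dm/m$, and so it vanishes there. On the open quadrant it has the form $\frac12\,dA\,\theta(d\beta)$ in the coordinates $\frac\beta2(e^A,e^{-A})$. Together with a possible atom at the origin, this is \eqref{e:bessel}.
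\end{proof}

\section{Applications to the $O(n+1)$ model and to limiting local times}\label{s:app}

\subsection{The VDJP on the whole sphere}

On $\bS^n$, take $c_p=\beta_{ij}^p/p!$ and $\partial=\emptyset$. Then $W=e^{\beta_{ij}u_i\cdot u_j}$ and
\[
W_m=e^{\beta_{ij}q_{ij}}\,\frac{(\beta_{ij}z_iz_j)^{m_{ij}}}{m_{ij}!}.
\]
Put $Z_t^i=\operatorname{sgn}(z_i)\,e^{-L^i_t}$. The following corollary removes the restriction to the hemisphere from \cite[Theorem 4.4]{BHS}.

\begin{corollary}
For the $O(n+1)$ model and every bounded $g\colon[-1,1]^\Lambda\to\R$,
\[
\big[x_ax_b\,g(z)\big]=\Big[z_a\,\E_{a,\ell,m}\int_0^\infty Z^b_t\,g(Z_t)1_{X_t=b}\,dt\Big].
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:dynkin} to $z_b\,g(z)1_{\max\ell_i\le R}$, and let $R\to\infty$. Dominated convergence applies because $\int_0^\infty|Z_t^b|1_{X_t=b}\,dt\le1$.
\end{proof}

Suppose that $g$ is even in each coordinate and that $a\ne b$. Summing over the signs of the $z_i$ then leaves only those $m$ whose vertices of odd degree are $a$ and $b$, and all remaining weights are positive. A trail from $a$ in such a multigraph can get stuck only at $b$.

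The signed operator in \cite[Remark 4.3]{BHS} is
\[
\cL^{\mathrm{VDJP}}F(i,z)=\sum_j\beta_{ij}z_j\big(F(j,z)-F(i,z)\big)-\partial_{z_i}F(i,z).
\]
Let $\Pi$ average over $m$ with Poisson weights whose parameters $\beta_{ij}z_iz_j$ may have either sign. Let $m+1_{ij}$ be $m$ with one more unit on $\{i,j\}$. Take $f(i,z,m)$ bounded, with bounded derivatives in $z$. Using $\partial_{\ell_i}=-z_i\partial_{z_i}$ in \eqref{e:gen}, and differentiating the Poisson weights, we find
\[
\Pi\cL f(i,z)=-z_i\,\Pi\,\partial_{z_i}f(i,z)+\sum_j\beta_{ij}z_iz_j\,\Pi\big(f(j,z,m)-f(i,z,m+1_{ij})\big)=z_i\,\cL^{\mathrm{VDJP}}\Pi f(i,z).
\]
Thus, up to a time change, $\cL^{\mathrm{VDJP}}$ is a projection of the Markov generator of the trail. On the hemisphere $\Pi$ is a probability kernel, and the VDJP is the trail on a Poisson multigraph. On the whole sphere, the negative rates come entirely from the signs in $\Pi$, and summing over those signs imposes the parity constraint on $m$.

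\subsection{A Sabot--Tarr\`es limit for $\CH^n$}

In \cite[Section 6]{BHS}, the limit formula of \cite{ST15} is deduced from the Ray--Knight theorem. The same argument identifies the horospherical marginal of the $\CH^n$ model.

\begin{corollary}
Consider \eqref{e:bessel} with $c=0$ and $u_a=o$, and suppose that the partition function is finite. Sample $m$ from the normalised measure $\mu_0$. Let $\pi$ be the invariant measure of the chain with rates $m$, scaled so that $\pi_a=1$. Then $\pi$ has the same law as the field
\[
\Big(\frac{|1-w_i^1|^2}{1-|w_i|^2}\Big)_{i\in\Lambda}
\]
under the Gibbs measure.
\end{corollary}

\begin{proof}
The chain is irreducible, so $L_{\tau(\gamma)}/\gamma\to\pi$ almost surely as $\gamma\to\infty$. Let $v=(r,0,\dots,0)$, where $1+\gamma=(1-r^2)^{-1}$. By Theorem~\ref{t:rk} and invariance under isometries, the field $(1+L^i_{\tau(\gamma)})/(1+\gamma)$ has the law of
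\[
\frac{\cosh^2d(u_i,v)}{\cosh^2d(o,v)}=\frac{|1-rw_i^1|^2}{1-|w_i|^2}
\]
in the model with $u_a=o$. Let $r\uparrow1$.
\end{proof}

\end{document}
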